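# Nested set complexes without building sets: a sharp form of the Feichtner–Müller theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feichtner and Müller proved that the nested set complex of a building set in a finite meet-semilattice is homotopy equivalent to the order complex. In the atomic case, they showed that the two complexes are related by stellar subdivisions. We drop the building set hypothesis and find necessary and sufficient conditions for both conclusions, taken compatibly with the natural filtrations. The homotopy statement holds exactly for subsets containing the atoms. The subdivision statement holds, in an arbitrary poset with a least element, exactly for subsets with a unique factorization property. For geometric lattices these are the building sets, but in general they can be exponentially smaller than every building set. By contrast, it is undecidable whether the two complexes are homeomorphic. We also extend the 2026 shellability and vertex decomposability theorems for nested set complexes.

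## 1. Introduction

Let $P$ be a poset with least element $\hat0$, and put $P^+=P\setminus\{\hat0\}$. Let $\Delta$ be the order complex of $P^+$.

Let $G\subseteq P^+$ be **any** subset. A finite set $S\subseteq G$ is *nested* if every antichain in $S$ with at least two elements has a join in $P$, and this join is not in $G$. The nested sets form a simplicial complex $N=N(G)=N(P,G)$. Every nested set has a join, with $\bigvee\emptyset=\hat0$, and $N(P^+)=\Delta$.

Put $M(x)=\max G_{\le x}$. Following [FK], $G$ is a *building set* if for every $x$ there is an isomorphism $\prod_{g\in M(x)}[\hat0,g]\to[\hat0,x]$ sending $(\hat0,\dots,g,\dots,\hat0)$ to $g$.

Let $N_x$ and $\Delta_x$ be the subcomplexes induced on the vertices $\le x$, and put $N_{<x}=\bigcup_{y<x}N_y$. A homeomorphism or homotopy equivalence between such complexes is *filtered* if, for every $x$, it restricts to one between the subcomplexes indexed by $x$. We call $\Delta$ a *filtered subdivision* of $N$ if some filtered homeomorphism identifies every simplex of $N$ with a subcomplex of $\Delta$. No linearity is assumed. Infinite complexes carry the weak topology.

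### Previous results

- Feichtner and Müller [FM] proved $N(G)\simeq\Delta$ for building sets in finite meet-semilattices. For atomic semilattices and building sets $H\subseteq G$, they showed that $N(G)$ arises from $N(H)$ by stellar subdivisions.
- Čukić and Delucchi [CD, §2] obtained $\Delta$ from $N(G)$ by stellar subdivisions without assuming atomicity.
- Lehmann [Le] extended this to building sets in posets of finite length. Her hypothesis is that $G$ contains all minimal upper bounds of any set that has more than one. She notes that it is not necessary.
- Billera, Hsiao and Provan [BHP, Theorem 2.1] showed that, for a meet-distributive lattice, $\Delta$ is an iterated stellar subdivision of the simplex on the join-irreducibles. These need not form a building set.
- In 2026, Backman, Dorpalen-Barry, Nathanson, Partida and Prime [B+] proved that $N(G)$ is shellable for building sets in geometric lattices. Coron, Ferroni and Li [CFL, Theorem 1.1] proved vertex decomposability for building sets in graded lattices with an injective admissible map.

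All the subdivisions above are filtered, because each new vertex is the join of the face it subdivides.

### New results

**Definition.** A subset $G\subseteq P^+$ is *factorial* if every $x\in P$ is the join of a nested set $F(x)=F_G(x)$ such that

- **(F1)** every nested set with join $x$ contains $F(x)$;
- **(F2)** $S\cup F(x)$ is nested for every $S\in N_x$.

In a finite meet-semilattice, (F2) follows from (F1).

**Theorem A (subdivision).** *Let $P$ be any poset with $\hat0$, with no finiteness assumption, and let $G\subseteq P^+$.*

1. *$\Delta$ is a filtered subdivision of $N(G)$ if and only if $G$ is factorial.*
2. *Let $H\subseteq G$ both be factorial. Sending each $g\in G$ to the barycenter of $F_H(g)$ and extending linearly gives a filtered homeomorphism $\beta:|N(G)|\to|N(H)|$. It subdivides each simplex of $N(H)$ by finitely many stellar subdivisions. If $P$ is finite, $N(G)$ arises from $N(H)$ by stellar subdivisions at the faces $F_H(x)$, $x\in G\setminus H$, in any order in which larger elements come first.*
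3. *In a finite meet-semilattice, factoriality can be tested in polynomial time, and factorial sets are closed under intersection. In particular, there is a least factorial set.*

Thus Theorem A contains the subdivision theorems of [FM, CD, Le, BHP], and its hypothesis cannot be weakened. Part (3) parallels the theorem of Backman and Danner [BD] that building sets form a convex geometry.

**Theorem B (homotopy).** *Let $L$ be a finite meet-semilattice and $G\subseteq L^+$.*

1. *A filtered homotopy equivalence $|N|\to|\Delta|$ exists if and only if $G$ contains all atoms.*
2. *An embedding $\iota:|\Delta|\to|N|$ with $\iota^{-1}|N_x|=|\Delta_x|$ for all $x$ exists if and only if $G$ contains all join-irreducibles. In that case an iterated stellar subdivision of $N$ collapses onto $\Delta$.*

Part (1) contains both the homotopy theorem of [FM] and the crosscut theorem for the set of atoms [Bj, Theorem 10.8].

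**Theorem C (homeomorphism).**

1. *Let $L$ be a finite meet-semilattice whose maximal chains all have the same length. Assume that in each interval $[\hat0,x]$ every element is a join of atoms and a meet of coatoms. For $G$ containing the atoms, the following are equivalent: $G$ is a building set; $G$ is factorial; $|N|\cong|\Delta|$; $\dim N=\dim\Delta$.*
2. *No algorithm decides, given a finite atomic meet-semilattice and a subset $G$ containing the atoms, whether $|N|\cong|\Delta|$. The same holds for filtered homeomorphism and for PL homeomorphism.*

Part (1) applies to geometric lattices and to face semilattices of pure polytopal complexes. There it gives a converse to [FM] with no condition on the homeomorphism.

**Theorem D (decomposability).** *Let $L$ be a finite lattice, not necessarily graded, and let $G$ be factorial.*

1. *If $L$ has a recursive coatom ordering, then $N(G)$ is shellable.*
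2. *If $L$ is comodernistic, then $N(G)$ is vertex decomposable.*
3. *If $L$ has an injective admissible map, then $N(G)$ is vertex decomposable.*

The terms are recalled in Section 6, and are used in the nonpure sense. Part (3) extends [CFL, Theorem 1.1] to nongraded lattices and to factorial sets. To my knowledge, (1) and (2) are new even for building sets.

## 2. Factorial sets

From now on, $L$ denotes a finite meet-semilattice. Every subset of $L$ that is bounded above has a join.

Suppose that all subsets of a finite set $S\subseteq G$ have joins. Passing to maximal elements shows that

$$S\text{ is nested}\iff g\ne\bigvee S_{<g}\ \text{ for all }g\in G.\tag{N}$$

Equivalently, every subset of $S$ whose join lies in $G$ contains that join.

A nested set with join $x$ that is contained in all others will be called the *$G$-factorization* of $x$. In $L$, its existence depends only on $[\hat0,x]$ and $G_{\le x}$.

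**Lemma 2.1.** *Let $G\subseteq L^+$ be arbitrary.*

1. *$S\cup M(x)$ is nested for every $S\in N_x$.*
2. *If $x$ is the join of some subset of $G$, then $M(x)$ is a nested set with join $x$.*

*Hence a $G$-factorization of $x$ is contained in $M(x)$, and (F1) implies (F2).*

*Proof.* Take an antichain of size at least two in $S\cup M(x)$. If it contains some $m\in M(x)$, its join lies in $(m,x]$ and so is not in $G$. Otherwise it is contained in $S$. This proves (1). Part (2) follows because every element of $G_{\le x}$ is below an element of $M(x)$. ∎

Call $g\in M(x)$ *essential in $x$* if
$$z\vee\bigvee\bigl(M(x)\setminus\{g\}\bigr)<x\qquad\text{for all }z\in L\text{ with }z<g .$$

**Lemma 2.2.** *A set $G\subseteq L^+$ is factorial if and only if every $x$ is the join of the elements essential in $x$.*

*Proof.* Let $g$ be essential in $x$, and let $S\in N_x$ omit $g$. By (N), $z=\bigvee S_{<g}$ is strictly below $g$. Every element of $S\setminus S_{<g}$ is below an element of $M(x)\setminus\{g\}$, so $\bigvee S<x$. Thus a nested set with join $x$ contains all essential elements. Since these form a nested set, the condition is sufficient.

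Conversely, let $G$ be factorial, $g\in F(x)$ and $z<g$. The set $F(z)\cup(M(x)\setminus\{g\})$ is nested and omits $g$, so its join is strictly below $x$. Hence every element of $F(x)$ is essential. ∎

**Examples.**

(a) Building sets in $L$ are factorial. The product decomposition makes every element of $M(x)$ essential.

(b) In a meet-distributive lattice, every element is the join of a unique minimal set of join-irreducibles. So the join-irreducibles form a factorial set, and $N$ is a simplex. This is the situation of [BHP].

(c) Order the strict partial orders on $\{1,\dots,n\}$ by inclusion. The atoms are the single relations. They form a factorial set, with $F(x)$ the Hasse diagram of $x$, and $N$ is the complex of acyclic digraphs. For $n\ge3$ they do not form a building set.

(d) Let $K$ be the five-element lattice with three atoms. Form $L$ by identifying the top $t$ of $K$ with the bottom of $K^n$. This lattice is not meet-distributive. Since $t$ is comparable with every element, no lower interval is a nontrivial product. So the only building set is $L^+$, which has $5^n+3$ elements. By Lemma 2.2, $K^+$ together with the elements of $K^n$ having exactly one nonzero coordinate is factorial. This set has $4n+4$ elements.

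## 3. Proof of Theorem A

The stellar subdivision of a complex $K$ at a nonempty face $E$, with new vertex $x$, is
$$\operatorname{sd}_EK=\{S\in K:E\not\subseteq S\}\ \cup\ \{S\cup\{x\}:E\not\subseteq S,\ S\cup E\in K\}.$$

**Lemma 3.1.** *Let $G\subseteq L^+$ be factorial, let $x\in G$, and put $H=G\setminus\{x\}$. Suppose $x$ has an $H$-factorization $E$. Then $N(G)=\operatorname{sd}_EN(H)$, and $H$ is factorial.*

*Proof.* For $S\subseteq H$ we show:

- (a) $S$ is $G$-nested if and only if $S$ is $H$-nested and $E\not\subseteq S$.
- (b) $S\cup\{x\}$ is $G$-nested if and only if $S\cup E$ is $H$-nested and $E\not\subseteq S$.

An $H$-nested set fails to be $G$-nested exactly when one of its subsets has join $x$, that is, when it contains $E$. This proves (a).

Each side of (b) implies that $S$ is $G$-nested and that $S\cup\{x\}$ is bounded above. Assume both, and apply (N). For $g>x$, the sets $(S\cup\{x\})_{<g}$ and $(S\cup E)_{<g}$ have the same join. For any other $g\in G$, the set $(S\cup\{x\})_{<g}=S_{<g}$ does not have join $g$.

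It therefore remains to exclude the following situation: $S\cup\{x\}$ is $G$-nested, but
$$h=\bigvee(S\cup E)_{<h}\quad\text{for some }h\in H\text{ with }h\not>x .$$
In this situation $w=h\vee x$ is the join of the $G$-nested set $S_{<h}\cup\{x\}$. This set therefore contains $F_G(w)$. The elements of $F_G(w)$ are maximal in $G_{\le w}$, and those of $S_{<h}$ are not. Hence $F_G(w)=\{x\}$, so $w=x$ and $h<x$. By Lemma 2.1, $E\subseteq\max H_{\le x}$, so $E_{<h}=\emptyset$. Then $h=\bigvee S_{<h}$, contradicting (N). This proves (b), and with it the first assertion.

Now let $w\in L$ be arbitrary, and put $F=F_G(w)$. Define $F'=F$ if $x\notin F$, and $F'=(F\setminus\{x\})\cup E$ otherwise. By (a) and (b), $F'$ is $H$-nested, and its join is $w$.

Let $S$ be any $H$-nested set with join $w$. If $E\not\subseteq S$, then $S$ is $G$-nested, so $S\supseteq F=F'$. If $E\subseteq S$, then by (b) the set $(S\setminus E)\cup\{x\}$ is $G$-nested with join $w$. It contains $F$, so again $S\supseteq F'$. ∎

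**Corollary 3.2.** *Let $G\subseteq L^+$ be factorial and $H\subseteq G$. Suppose every $x\in G\setminus H$ has an $H$-factorization. Then $H$ is factorial, and $N(G)$ arises from $N(H)$ by stellar subdivisions at the faces $F_H(x)$, $x\in G\setminus H$, in any order with larger elements first.*

*Proof.* Let $x_1,\dots,x_m$ be such an order, and put $G_i=H\cup\{x_1,\dots,x_i\}$. Then $(G_{i-1})_{\le x_i}=H_{\le x_i}$. Apply Lemma 3.1 to $(G_i,x_i)$ for $i=m,m-1,\dots,1$. ∎

**Proof of A(2).** For $S\in N(P,H)$, put
$$L_S=\Bigl\{\bigvee T:T\subseteq S\Bigr\}=\{x\in P:F_H(x)\subseteq S\},\qquad G_S=G\cap L_S .$$
Then $L_S$ is a finite lattice whose joins are joins in $P$. So $N(L_S,G_S)$ is the subcomplex of $N(G)$ induced on $G_S$. The set $S$ is factorial in $L_S$, and $N(L_S,S)$ is the full simplex on $S$.

For $x\in L_S$, Lemma 2.1 shows that $\max(G_S)_{\le x}$ is a $G$-nested set with join $x$. Hence
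$$F_G(x)\subseteq G_S\qquad\text{for all }x\in L_S,\tag{1}$$
and $G_S$ is factorial in $L_S$. By Corollary 3.2, $N(L_S,G_S)$ is an iterated stellar subdivision of the simplex $S$. The map $\beta$ realizes this subdivision geometrically.

We claim that every $T\in N(G)$ lies in $G_S$ for some $S\in N(H)_x$, where $x=\bigvee T$. Induct on $|T|$, the empty case being trivial. If $T\neq\emptyset$, then $\emptyset\ne F_G(x)\subseteq T$. By induction, $T\setminus F_G(x)\subseteq G_{S'}$ for some $S'\in N(H)_x$. By (F2), $S=S'\cup F_H(x)$ is $H$-nested. Since $x\in L_S$, equation (1) gives $T\subseteq G_S$.

So $\beta$ is defined on all of $|N(G)|$. It maps the open simplex $T$ into the open simplex $\bigcup_{g\in T}F_H(g)$, which has the same join as $T$. In particular, $\beta^{-1}|S|=|N(L_S,G_S)|$. Thus $\beta$ is a homeomorphism over every closed simplex, and hence a filtered homeomorphism.

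If $P$ is finite, the stated sequence of subdivisions restricts on each simplex $S$ to the sequence given by Corollary 3.2. It therefore produces $N(G)$. ∎

**Proof of A(1).** The set $P^+$ is factorial, so sufficiency follows from A(2).

Conversely, identify $|\Delta|$ with $|N|$ by a filtered subdivision. The open simplex of each nonempty chain $c$ lies in a unique open simplex $\kappa(c)$ of $N$. The map $\kappa$ preserves inclusions and is onto the nonempty faces of $N$. Since $c\in\Delta_y$ if and only if $\kappa(c)\in N_y$, we have $\bigvee\kappa(c)=\max c$.

Put $F(\hat0)=\emptyset$ and $F(x)=\kappa(\{x\})$ for $x\in P^+$. Let $S=\kappa(c)\in N_x$. Then $c\cup\{x\}$ is a chain, and $\kappa(c\cup\{x\})\supseteq S\cup F(x)$. This gives (F2). If $\bigvee S=x$, then $x\in c$, so $S\supseteq F(x)$. This gives (F1). ∎

**Proof of A(3).** Lemma 2.2 is a test that runs in time polynomial in $|L|$.

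Let $G$ and $G'$ be factorial, and put $H=G\cap G'$. We show by upward induction that every $x$ has an $H$-factorization. This is clear if $x\in H$. Otherwise, say $x\notin G$. Every element of $G_{\le x}\setminus H$ is then strictly below $x$, and so has an $H$-factorization. Corollary 3.2, applied in $[\hat0,x]$, shows that $H_{\le x}$ is factorial there. ∎

## 4. Proof of Theorem B

**(1)** If an atom $a$ is not in $G$, then $|N_a|$ is empty and $|\Delta_a|$ is not.

Suppose $G$ contains the atoms. For $x\in L^+$ we have $M(x)\ne\emptyset$, so $N_x$ is a cone by Lemma 2.1. As in [FM], consider the map $S\mapsto\bigvee S$ from the nonempty faces of $N$ to $L^+$. The preimage of $(\hat0,x]$ is the face poset of $N_x$, which is contractible. By Quillen's fiber lemma [Bj, Theorem 10.5], the map is a homotopy equivalence. The same argument applies to each interval $[\hat0,x]$, so the equivalence is filtered.

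**(2)** Suppose a join-irreducible $j$, with lower cover $j_*$, is not in $G$. Then $N_j=N_{j_*}$ but $\Delta_j\ne\Delta_{j_*}$, so $\iota$ cannot exist.

Suppose $G$ contains the join-irreducibles. Then $\bigvee M(x)=x$ for all $x$. Run through $L^+$ with larger elements first, subdividing at $M(x)$ with new vertex $x$. For $x\in G$ this step does nothing.

The step for $x$ affects only faces with join $\ge x$, and it replaces each such open face by open faces with the same join. So each $M(y)$ survives until its turn, and the filtration is preserved. Call the result $\tilde N$.

It suffices to show that $\tilde N$ collapses onto $\Delta$ by elementary collapses $(\sigma,\tau)$ with $\bigvee\sigma=\bigvee\tau$. We induct on $|L|$.

Let $x$ be the first element treated. Put $L'=L\setminus\{x\}$ and $N'=N(L',G\setminus\{x\})$. By Lemma 2.1, the first step gives
$$N'\cup(x*C),\qquad C=\{S\in N_x:S\not\supseteq M(x)\},$$
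and $C\cap N'=N_{<x}$. The remaining steps give $\tilde N=\tilde N'\cup(x*\tilde C)$. Here $\tilde C\cap\tilde N'=\tilde N'_{<x}$, the complex of faces of $\tilde N'$ with join $<x$.

Collapse the pairs $(\sigma,\sigma\cup\{x\})$ for $\sigma\in\tilde C\setminus\tilde N'$, in order of decreasing dimension. All these faces have join $x$. What remains is $\tilde N'\cup(x*\tilde N'_{<x})$.

Now perform the collapses $(\sigma,\tau)$ of $\tilde N'$ given by induction. Whenever their common join is $<x$, first collapse $(\sigma\cup\{x\},\tau\cup\{x\})$. The result is $\Delta$. ∎

## 5. Proof of Theorem C

**(1)** Each condition implies the next, by Example (a), Theorem A and invariance of dimension. So assume $\dim N=\dim\Delta=r-1$.

Let $\hat0=x_0\lessdot\dots\lessdot x_r$ be a maximal chain. By Lemma 2.1, $\bigcup_iM(x_i)$ is nested, so it has at most $r$ elements. The $r$ sets $M(x_i)\setminus L_{\le x_{i-1}}$ are disjoint. They are nonempty because $\bigvee M(x_i)=x_i$. Hence each is a singleton.

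Every cover lies in a maximal chain. So, writing $M(x)=\{g_1,\dots,g_k\}$, every coatom of $[\hat0,x]$ is above all but exactly one of the $g_i$.

Consider the order-preserving map
$$\varphi:\prod_i[\hat0,g_i]\to[\hat0,x],\qquad (y_i)\mapsto\bigvee_i y_i .$$
It is onto, because every element of $[\hat0,x]$ is a join of atoms, and each of these atoms is below some $g_i$.

Suppose two tuples $y,z$ have $y_i\not\le z_i$. Choose a coatom $c$ of $[\hat0,x]$ with $c\ge z_i$ and $c\not\ge y_i$. Then $c\not\ge g_i$, so $c\ge g_j$ for all $j\ne i$. Thus $c\ge\varphi(z)$ but $c\not\ge\varphi(y)$, and so $\varphi(y)\not\le\varphi(z)$. Hence $\varphi$ is an isomorphism, and $G$ is a building set.

**(2)** We use two classical facts about closed connected combinatorial $6$-manifolds $B$.

- No algorithm decides whether $B$ is a PL sphere (Novikov; see [CL]).
- If $B\simeq S^6$, then $B$ is a PL sphere (Smale; see [RS]).

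Given $B$, let $V$ be its vertex set and $\tau$ a facet. Take two new points $b,w$. Let $L$ consist of the following sets, ordered by inclusion:
$$\text{the faces of }B,\qquad \sigma\cup\{b\}\ \ (\sigma\subseteq\tau),\qquad g=V,\qquad x=V\cup\{b\},\qquad \{w\},\qquad\{b,w\}.$$
This family contains all singletons and is closed under intersection, so it is an atomic meet-semilattice.

Let $G$ consist of the atoms and $g$. Then $G\cup\{x\}$ is a building set, since the lower intervals of all other elements are Boolean. Write $bg$ and $bw$ for edges, and put $W=(g*B)\cup(b*\tau)$. From (N),
$$N(G)=(bg*B)\cup bw,\qquad K:=N(G\cup\{x\})=(x*W)\cup bw .$$
By Theorem A, there is a filtered PL homeomorphism $|\Delta|\to|K|$.

*If $B$ is a PL sphere, there is a filtered PL homeomorphism $|N(G)|\to|K|$.* Indeed, $W$ is then a PL $7$-ball lying in the boundary of each of the PL $8$-balls $bg*B$ and $x*W$. By Newman's theorem [RS], the closed complement of $W$ in each boundary is a PL ball. So the identity of $W$ extends by coning, first to the boundaries and then to the $8$-balls. Extend by the identity on $bw$. The result is filtered, because $N_y=K_y\subseteq W\cup bw$ for $y\neq x$.

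*If there is any homeomorphism $|N(G)|\to|K|$, then $B$ is a PL sphere.* In both spaces, the points of local dimension one form the half-open edge $(b,w]$. So the homeomorphism fixes $b$ and maps $bg*B$ onto $x*W$.

In $x*W$ the star of $b$ is a single $8$-simplex. Hence, near $b$, the points of $x*W$ with vanishing local $\mathbb Z/2$-homology form a $7$-manifold without boundary.

In $bg*B$ the points with vanishing local homology form the suspension $\partial(bg)*B$. Indeed, a face not containing $bg$ has a cone as its link. A face containing $bg$ has as its link $B$, a sphere, or $\{\emptyset\}$.

Thus the cone over $B$ is locally Euclidean at its apex. Comparing nested punctured conical and Euclidean neighborhoods gives $B\simeq S^6$. So $B$ is a PL sphere.

An algorithm for any of the stated problems would therefore recognize the PL $6$-sphere. ∎

## 6. Proof of Theorem D

In this section $L$ is a finite lattice and $G$ is factorial. For $u\in L$, put $G/u=\{h\vee u:h\in G,\ h\not\le u\}$. The following link formula is known for building sets; see [B+, CFL].

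**Lemma 6.1.** *For $g\in G$, the set $G/g$ is factorial in $[g,\hat1]$, and*
$$\operatorname{lk}_N(g)\cong N_{<g}*N([g,\hat1],G/g).$$
*The isomorphism fixes the vertices below $g$ and sends every other vertex $h$ to $\pi(h)=h\vee g$.*

*Proof.* Let $U$ be the set of vertices of the link that are not below $g$. For $h\in U$ we have $F(\pi(h))\subseteq\{g,h\}$, and therefore
$$F(\pi(h))\setminus\{g\}=\{h\}.\tag{2}$$
So $\pi$ is injective on $U$. If $h\in G\setminus U$ and $h\not\le g$, then $h\vee g\in G$, and hence $h\vee g\in U$. So $\pi:U\to G/g$ is a bijection.

Let $S=S_1\cup\{g\}\cup S_2$ with $S_1\in N_{<g}$ and $S_2\subseteq U$. We show that $S$ is nested if and only if $\pi(S_2)$ is.

Suppose $S$ is nested. Let $A\subseteq S_2$ and $h\in U$ satisfy $\bigvee\pi(A)=\pi(h)$. Then $A\cup\{g\}$ is nested with join $\pi(h)$, so $h\in A$ by (2). Thus $\pi(S_2)$ is nested.

Conversely, suppose $\pi(S_2)$ is nested but $h=\bigvee S_{<h}$ for some $h\in G$. Since $S_1$ is nested, $h\not\le g$. The element $h\vee g\in G/g$ is the join of $\pi((S_2)_{<h})$. So it equals $\pi(s)$ for some $s\in S_2$ with $s<h$. By (2), $s$ lies in $F(h\vee g)$, yet it is not maximal in $G_{\le h\vee g}$. This contradicts Lemma 2.1.

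Finally, let $w\ge g$. The set $F(w)\cup\{g\}$ is nested and has no element strictly below $g$. So $\pi(F(w)\setminus\{g\})$ is nested with join $w$. If $\pi(S_2)$ is any nested set with join $w$, then $S_2\cup\{g\}$ is nested with join $w$ and contains $F(w)$. Thus $G/g$ is factorial. ∎

All three parts of Theorem D are proved by induction on $|L|$. The case $|L|=1$ is trivial.

### 6.1. Recursive coatom orderings

Given an ordering $c_1,\dots,c_t$ of the coatoms, let $C_j$ be the set of coatoms of $[\hat0,c_j]$ that lie below some $c_i$ with $i<j$. The ordering is *recursive* [BW] if:

- **(R)** each $[\hat0,c_j]$ has a recursive coatom ordering beginning with $C_j$;
- **(S)** if $i<j$ and $y\le c_i,c_j$, then $y$ is below an element of $C_j$.

The empty ordering of a one-element lattice is recursive. By induction, a recursive ordering restricts to one on each upper interval $[u,\hat1]$, where the sets $C_j$ become $C_j\cap[u,\hat1]$. By (R), all lower intervals have recursive orderings too.

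Call a family of sets *shellable* if it can be partitioned into Boolean intervals $[R_1,S_1],\dots,[R_m,S_m]$ such that each $S_i$ is maximal in the family and $R_j\not\subseteq S_i$ for $i<j$. For a simplicial complex this is the usual notion [BW, §2]. A join of shellable families on disjoint ground sets is shellable: order the products of the intervals lexicographically.

We prove the following statement. The case $C=\emptyset$ is D(1).

*If $C$ is an initial segment of a recursive coatom ordering and $N_C=\bigcup_{c\in C}N_c$, then $N\setminus N_C$ is shellable.*

**Case $\hat1\in G$.** Here $N=\hat1*N_{<\hat1}$, and (S) gives
$$N_{<\hat1}=\bigsqcup_j\,(N_{c_j}\setminus N_{C_j}).$$
Each piece is shellable by (R) and induction. A maximal member of the $j$th piece contains $F(c_j)$, so it has join $c_j$ and is a facet of $N_{<\hat1}$. Concatenating therefore gives a shelling of $N_{<\hat1}$.

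Replace each interval $[R,S]$ from the $j$th piece by $[R\cup\{\hat1\},S\cup\{\hat1\}]$ if $c_j\in C$, and by $[R,S\cup\{\hat1\}]$ otherwise. This gives a shelling of $N\setminus N_C$.

**Case $\hat1\notin G$.** Put $M=M(\hat1)$. For $f\in F(\hat1)$, put
$$u_f=\bigvee(M\setminus\{f\}),\qquad V_f=\{h\in G:h\not\le u_f\},\qquad N^f=N([u_f,\hat1],G/u_f).$$
Then $\hat0<u_f<\hat1$. Elements of $V_f$ lie below $f$, so the sets $V_f$ are pairwise disjoint.

The elements of $M$ are cone points of $N$. Apply Lemma 6.1 successively to the images of the elements of $M\setminus\{f\}$, skipping any that lie below the join of their predecessors. This shows that $G/u_f$ is factorial and that $N\cong N_{u_f}*N^f$, where $h\in V_f$ corresponds to $h\vee u_f$. Since the $V_f$ are disjoint, $N$ is the join of $N_u$ and all the $N^f$, where $u=\bigwedge_fu_f$.

Every coatom $c$ lies above some $u_f$. To see this, choose $f\in F(\hat1)$ with $f\not\le c$. The nested set $F(c)\cup(M\setminus\{f\})$ omits $f$, so its join is not $\hat1$ and must be $c$.

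For $c\ge u_f$, a face of $N$ lies below $c$ if and only if its component in $N^f$ does. Hence $N\setminus N_C$ is the join of $N_u$ and the families $N^f\setminus N^f_{C\cap[u_f,\hat1]}$. All of these are shellable by induction. ∎

For face lattices of simplicial complexes, the hypothesis of D(1) cannot be weakened. If $G$ consists of the vertices and $\hat1$, then $N$ is the cone over the given complex. That complex is shellable exactly when its face lattice has a recursive coatom ordering [BW, Theorem 5.13].

### 6.2. Comodernistic lattices

A vertex is *shedding* if no facet of its link is a facet of its deletion. A complex is *vertex decomposable* if it is a simplex (possibly $\{\emptyset\}$), or if it has a shedding vertex whose link and deletion are vertex decomposable. Joins and links of vertex decomposable complexes are vertex decomposable [W, §3].

A coatom $m$ is *left-modular* if $y\wedge m\lessdot y$ for every $y\not\le m$. A lattice is *comodernistic* if every nontrivial interval has a left-modular coatom [SW]. Examples include left-modular lattices, $k$-equal partition lattices and subgroup lattices of finite solvable groups.

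**Proof of D(2).** Suppose first that $\hat1\notin G$. Then $G\cup\{\hat1\}$ is factorial. With $F=F(\hat1)$ and $K=\operatorname{lk}_N(F)$, we have
$$N(G)=F*K,\qquad N(G\cup\{\hat1\})=\hat1*\partial F*K .$$
Since $K$ is a link in the second complex, it suffices to treat the case $\hat1\in G$.

Let $m$ be a left-modular coatom. *In a nested set, the elements not below $m$ form a chain.* Otherwise, take two incomparable ones $g,h$, and put $w=g\vee h$. Then $F(w)=\{g,h\}$. But $F(w\wedge m)\cup\{g\}$ is nested, has join $w$, and omits $h$. This contradicts (F1).

Let $D=\{g\in G:g\not\le m,\ g\ne\hat1\}$. Delete the vertices of $D$ one at a time, smaller elements first. The final complex is $\hat1*N_m$, which is vertex decomposable by induction.

Let $K$ now be the complex just before $g$ is deleted. In $N$, the neighbors of $g$ belonging to $D$ are comparable with $g$. Those below $g$ have been deleted, and those above have not. By Lemma 6.1,
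$$\operatorname{lk}_K(g)\cong N_{g\wedge m}*N([g,\hat1],G/g),$$
which is vertex decomposable by induction.

It remains to show that $g$ is shedding in $K$. Let $S$ be a facet of $K$ containing $g$. It contains $\hat1$, so it has a least element $z>g$. Put $c=z\wedge m$, so that $c\lessdot z$.

All elements of $S_{<z}\setminus\{g\}$ lie below $m$, and hence below $c$. By (F2), $(S_{<z}\setminus\{g\})\cup F(c)$ lies in $N_c\subseteq N_{<z}$. By Lemma 6.1 applied at $z$, the set $T=(S\setminus\{g\})\cup F(c)$ is nested. It is a face of the deletion of $g$ from $K$.

If $F(c)\subseteq S$, then $\bigvee S_{<z}=c\vee g=z$, contradicting (N). So $T$ strictly contains $S\setminus\{g\}$, and $g$ is shedding. ∎

### 6.3. Admissible lattices

Order the join-irreducibles as $e_1,\dots,e_n$. Label each cover $x\lessdot y$ by the least $i$ with $x\vee e_i=y$. The ordering is an *injective admissible map* [St] if every interval has a unique maximal chain with increasing labels.

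For $x<y$, let $i$ be least with $e_i\le y$ and $e_i\not\le x$. This $i$ is the smallest label on every maximal chain of $[x,y]$, so the increasing chain starts with it. A factorial set contains all join-irreducibles. It therefore suffices to prove vertex decomposability under the following hypothesis.

**(A)** *There is a list $e_1,\dots,e_n$ in $G$, repetitions allowed, that generates $L$ under joins. For all $x<y$, the first $e_i$ with $e_i\le y$ and $e_i\not\le x$ satisfies $x\lessdot x\vee e_i$.*

Hypothesis (A) passes to lower intervals. It also passes to $([g,\hat1],G/g)$, using the elements $e_i\vee g\neq g$. As in [CFL], we proceed by deleting join-irreducible elements.

**Proof of D(3).** Let $L_i$ be the set of joins of subsets of $\{e_1,\dots,e_i\}$. For $g\in G$, let $i(g)$ be least with $g\in L_{i(g)}$. List all of $G$ by increasing $i(g)$, breaking ties so that larger elements come first. No $g$ is a join of earlier elements, since the earlier elements below $g$ lie in $L_{i(g)-1}$.

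The new list also satisfies (A). Given $x<y$, let $e_i$ be as in (A). Every element of $L_{i-1}$ below $y$ is below $x$. So the first $g$ with $g\le y$ and $g\not\le x$ has $i(g)=i$. Then $g=g'\vee e_i$ with $g'\in L_{i-1}$, so $g'\le x$ and $x\vee g=x\vee e_i$.

Let $g$ be the last element of the new list. Put $G'=G\setminus\{g\}$, and let $L'$ be the lattice of joins of subsets of $G'$. Then $g\notin L'$, and the deletion of $g$ from $N$ is $N(L',G')$.

For $x\in L'$, the set $\max G'_{\le x}$ is nested with join $x$, so it contains $F(x)$. Thus $G'$ is factorial in $L'$, with the same factorizations. For $x<y$ in $L'$, the first listed element below $y$ and not below $x$ belongs to $G'$. Hence (A) holds for $(L',G')$, and covers in $L'$ are covers in $L$. By induction, the deletion is vertex decomposable.

All elements strictly below $g$ lie in $L'$. So their join $g_*$ is strictly below $g$, and $N_{<g}=N_{g_*}$. By Lemma 6.1 and induction, the link of $g$ is vertex decomposable.

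If $g\in F(\hat1)$, then $N$ is a cone over this link, and we are done. Otherwise $\hat1\in L'$, so maximal chains of $L'$ are maximal in $L$. Let $S$ be a facet of $N(L',G')$. By Theorem A, the interior of $S$ contains the $\beta$-image of the open simplex of a maximal chain of $(L')^+$. This image is open in $|N|$, because the chain is maximal in $L^+$. So $S$ is a facet of $N$, and $g$ is shedding. ∎
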